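\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Exponentially denser $B_h[g]$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A \subset \{1,\ldots,N\}$ be a $B_h[g]$ set, with $h,g$ fixed and $N$ large. The best previous constructions make $|A|^h/(gN)$ of order $\sqrt{h}$, however large $g$ is. We show that this ratio can be $2^{h-o(h)}$, for every $g \geq h^{C\sqrt{h}}$. As $h \to \infty$, this raises the constant in the lower bound for $|A|/(gN)^{1/h}$ from the Bose--Chowla value 1 to 2. We also prove that the constant 2 is the limit for constructions from curves in an algebraic torus.
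\end{abstract}

\section{Introduction}

Fix integers $h \geq 2$ and $g \geq 1$. A subset $A$ of an abelian group is a \emph{$B_h[g]$ set} if each element of the group is the sum of at most $g$ multisets of $h$ elements of $A$. We write $R_h[g](N)$ for the maximum size of a $B_h[g]$ subset of $[N] = \{1,\ldots,N\}$. This quantity has order $N^{1/h}$, and the central problem is to find the constant
\[ \sigma_h(g) = \lim_{N \to \infty} \frac{R_h[g](N)}{(gN)^{1/h}}. \]
Only the value $\sigma_2(1) = 1$ is known. In other cases the limit is not known to exist, so lower bounds refer to the $\liminf$ and upper bounds to the $\limsup$. See \cite{KO} for a survey.

For small $h$, the best upper bounds come from autoconvolution inequalities. Building on Green \cite{BG}, White \cite{EPW} bounded $\sigma_2(g)$, $\sigma_3(1)$ and $\sigma_4(1)$ in terms of the least $L^2$ norm of an autoconvolution, a constant that Rechnitzer \cite{AR} has since computed to 128 digits. Cilleruelo, Ruzsa \& Vinuesa \cite{CRV} expressed $\lim_{g \to \infty} \sigma_2(g)$ through the least $L^\infty$ norm. As $h \to \infty$, the following upper bounds are known.
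\begin{align*}
\sigma_h(1)^h &\leq (1+o(1)) \sqrt{\pi h/2}\; \lceil h/2 \rceil! \, \lfloor h/2 \rfloor! && \text{Green \cite{BG}}\\
\sigma_h(g)^h &\leq \sqrt{3h}\; h! && \text{Cilleruelo \& Jim\'enez-Urroz \cite{CJ}}\\
\sigma_h(g)^h &\leq (1+o(1)) \sqrt{\pi h/2}\; h! && \text{Johnston, Tait \& Timmons \cite{JTT}}
\end{align*}
The lower bounds are far smaller.
\begin{align*}
\sigma_h(g)^h &\geq 1 && g = 1 && \text{Bose \& Chowla \cite{BC}}\\
&\geq 1 && g = k^{h-1} && \text{Lindstr\"om \cite{LIND}}\\
&\geq 1 && \text{all } g && \text{\cite{CGT,JTT}}\\
&\geq (1-\epsilon)\sqrt{\pi h/6} && g > g(h,\epsilon) && \text{Cilleruelo \& Jim\'enez-Urroz \cite{CJ}}
\end{align*}

The factors of order $\sqrt{h}$ on both sides reflect how $A$ is spread across $[N]$, and they disappear on taking $h$-th roots. So for large $h$, every one of these constructions gives only $\sigma_h(g) \geq 1 + o(1)$. To our knowledge, no construction has gained more than a polynomial factor in $\sigma_h(g)^h$ over that of Bose \& Chowla, for any choice of $g = g(h)$. Our main theorem gains an exponential factor.

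\begin{theorem}\label{MT}
There is an absolute constant $C$ such that for all $h \geq 2$ and $g \geq h^{C\sqrt{h}}$,
\[ \sigma_h(g)^h \geq 2^h \, h^{-C\sqrt{h}}. \]
In particular, $\sigma_h(g) \geq 2 - O(h^{-1/2}\log h)$ for these $g$.
\end{theorem}

With the earlier constructions, a set of size about $2N^{1/h}$ requires $g = 2^{h-o(h)}$. We can take $g$ subexponential.

\begin{cor}\label{subexp}
Let $\epsilon > 0$. For every sufficiently large $h$ there is $g \leq (1+\epsilon)^h$ such that $R_h[g](N) \geq (2-\epsilon)N^{1/h}$ for all sufficiently large $N$.
\end{cor}

The gain does not depend on working in an interval.

\begin{cor}\label{cyclic}
Let $h \geq 2$ and $g \geq h^{C\sqrt{h}}$. For all sufficiently large $N$, the group $\Z/N\Z$ contains a $B_h[g]$ set of size at least $(2 - O(h^{-1/2}\log h))(gN)^{1/h}$.
\end{cor}

The Bose--Chowla set is $\{\theta - x \colon x \in \F_p\} \subset \F_{p^h}^*$, where $\theta$ has degree $h$ over $\F_p$. A product of $h$ of its elements is the value $P(\theta)$ of a monic polynomial of degree $h$, and this value determines $P$. We start from the set of twice the size
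\begin{equation}\label{naive} \{\theta - x \colon x \in \F_p\} \cup \{ (\eta - y)^{-1} \colon y \in \F_p\}. \end{equation}
A representation of $n$ now gives monic polynomials with $\deg P + \deg Q = h$ and $P(\theta) = nQ(\eta)$. Once the degrees are fixed, this is still a system of $h$ linear equations in $h$ unknowns. So a typical $n$ has at most $h+1$ representations. Adjoining a reflected set goes back to work of Erd\H{o}s \& Freud \cite{EF} on quasi-Sidon sets, where exceptional sums are allowed.

The difficulty is that we can allow no exceptions. For some $n$ the system is singular, and the number of representations can then grow with $p$. We remove all such $n$ by changing only $O(\sqrt{h})$ of the $h$ dimensions of the group. First we choose the parameters so that the nullity of the system is always $O(\sqrt{h})$. Next we pass to a quotient group in which every fibre has the expected dimension. Finally we cut all fibres down to finite sets with random polynomials, following the random algebraic method of Bukh \cite{BB}. Each modified dimension costs only a power of $h$.

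Theorem~\ref{MT} does not determine $\sigma_h(g)$, for which the upper bound is about $h/e$, and it gives nothing new for small $h$ or for $g = 1$. In the appendix we show that curves in a torus cannot give a constant larger than 2.

\section{Useful lemmas}

All valuations below are real valued and non-archimedean. We use the following standard fact. If $z_1,\ldots,z_k$ is a transcendence basis of a field $L$ over a subfield $K$, then $L$ has a valuation that is trivial on $K$ and takes any prescribed real values at $z_1,\ldots,z_k$.

Let $K$ be a field, let $\alpha,\beta \in K^m$ and $u \in (K^*)^m$, and let $a,b \geq 0$ satisfy $a + b = m$. Denote by $M_{a,b}(u)$ the $m \times m$ matrix whose $j$-th row is
\[ \big(1,\alpha_j,\ldots,\alpha_j^{a-1},\; u_j, u_j\beta_j, \ldots, u_j\beta_j^{b-1}\big). \]
Its nullity is the dimension of the space of pairs of polynomials $(P,Q)$ such that
\begin{equation}\label{pairs} \deg P < a, \quad \deg Q < b, \quad P(\alpha_j) = u_jQ(\beta_j) \ \text{ for } 1 \leq j \leq m. \end{equation}

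Our first lemma bounds the nullity for all $u$ at once. It is a weak form of the Brill--Noether theorem for two lines glued at $m$ points, studied by Caporaso \cite{LC} and He \cite{XH}. We give a direct proof. Its last step, counting the zeros of a Wronskian, is in the spirit of Eisenbud \& Harris \cite{EH} and Guruswami \& Kopparty \cite{GK}.

\begin{lemma}\label{nullity}
For each $m$ there is a nonzero polynomial $\Delta$ in $2m$ variables, with integer coefficients, that has the following property. Let $K$ be any field and suppose $\Delta(\alpha,\beta) \neq 0$ in $K$. Then the $\alpha_j$ are distinct, the $\beta_j$ are distinct, and $M_{a,b}(u)$ has nullity at most $\sqrt{2m} + 1$ for all $a + b = m$ and all $u \in (K^*)^m$.
\end{lemma}

\begin{proof}
Let $K$ be the algebraically closed field of Puiseux series in $t$ over $\C$, with the valuation $v$ satisfying $v(t) = 1$. Put
\[ \alpha_j = \xi_j t^j, \qquad \beta_j = j + \xi_j' t, \]
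where $\xi_1,\ldots,\xi_m,\xi_1',\ldots,\xi_m'$ are algebraically independent complex numbers. Then the $\alpha_j$ and $\beta_j$ are algebraically independent over $\Q$.

It is enough to prove the nullity bound in this one case. Indeed, the bound says that the minors of $M_{a,b}(u)$ of a certain order have no common zero in $(K^*)^m$. By the Nullstellensatz they generate the unit ideal of $\Q(\alpha,\beta)[u_1^{\pm 1},\ldots,u_m^{\pm 1}]$. Clearing denominators, the ideal they generate in $\Z[\alpha,\beta][u_1^{\pm 1},\ldots,u_m^{\pm 1}]$ contains a nonzero element of $\Z[\alpha,\beta]$. We may take $\Delta$ to be the product of these elements over all $(a,b)$, multiplied by $\prod_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)$.

For a subspace $U \subset K^n$, let $\overline{U} \subset \C^n$ consist of the constant terms of the vectors in $U$ whose entries all have nonnegative valuation. Write a basis of $U$ as the rows of a matrix, and row reduce so that a maximal minor of least valuation comes from an identity block. By Cramer's rule all entries then have nonnegative valuation. Hence $\dim \overline{U} = \dim U$, and the nonzero maximal minors of $\overline{U}$ are exactly those that have least valuation for $U$.

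Fix $u$, and suppose the nullity is $c \geq 1$, so that $a,b \geq 1$. Define
\[ U = \big\{ \big(u_j^{-1}P(\alpha_j)\big)_{j=1}^m \colon \deg P < a \big\} \subset K^m. \]
For $S \subset [m]$ with $|S| = a$, put $n_k(S) = |S \cap [k,m]|$. By Vandermonde's formula, the minor of $U$ indexed by $S$ has valuation
\begin{equation}\label{weight} -\sum_{j \in S} v(u_j) + \sum_{\substack{i,j \in S \\ i<j}} i = -\sum_{k=1}^m v(u_k)\big(n_k(S) - n_{k+1}(S)\big) + \sum_{k=1}^m \binom{n_k(S)}{2}. \end{equation}
Suppose that $S$ and $S'$ both minimize \eqref{weight}. Round the sequence $(n_k(S) + n_k(S'))/2$ up, and also down. Each resulting sequence decreases from $a$ to $0$ in steps of 0 or 1, so they are $n_k(S^+)$ and $n_k(S^-)$ for two sets $S^\pm$ of size $a$. Replacing the pair $S,S'$ by $S^+,S^-$ preserves the total of the linear terms in \eqref{weight}. It strictly decreases the total of the quadratic terms if $|n_k(S) - n_k(S')| \geq 2$ for some $k$. By minimality there is no such $k$. Hence $|S' \cap I| \leq |S \cap I| + 2$ for every interval $I \subset [m]$.

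Now fix one minimizer $S$. The projection of $\overline{U}$ onto the coordinates in $I$ has dimension equal to the maximum of $|S' \cap I|$ over all minimizers $S'$, since any independent set of columns extends to a basis. Therefore
\begin{equation}\label{proj} \dim \big( \overline{U}\big|_I \big) \leq |S \cap I| + 2 \quad \text{for every interval } I \subset [m]. \end{equation}

Let $V$ be the space of all $Q$ that occur in \eqref{pairs}. Since $Q$ determines $P$, we have $\dim V = c$. Identifying polynomials with their coefficient vectors, $\overline{V}$ is a $c$-dimensional space of complex polynomials of degree less than $b$. Since $\beta_j$ has constant term $j$, we have $(Q(1),\ldots,Q(m)) \in \overline{U}$ for all $Q \in \overline{V}$. Choose a basis $Q_1,\ldots,Q_c$ of $\overline{V}$ consisting of monic polynomials of distinct degrees $\delta_1,\ldots,\delta_c$, and put
\[ W(y) = \det\big( Q_i(y+k) \big)_{i,k=1}^c. \]
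Replace the columns by their successive differences. The $(i,k)$ entry then has leading term $\delta_i(\delta_i-1)\cdots(\delta_i-k+2)\,y^{\delta_i-k+1}$. These coefficients have determinant $\prod_{i<k}(\delta_k - \delta_i) \neq 0$. Thus $W \neq 0$, and
\[ \deg W = \sum_{i=1}^c \delta_i - \binom{c}{2} \leq c(b-c). \]

For each integer $y$ with $1-c \leq y \leq m-1$, let $I_y = [y+1,y+c] \cap [m]$. By \eqref{proj}, the columns of $(Q_i(y+k))$ with $y + k \in I_y$ have rank at most $|S \cap I_y| + 2$. So this matrix has nullity at least $|I_y \setminus S| - 2$, and $W$ vanishes at $y$ to at least that order. There are $m+c-1$ values of $y$, and each of the $b$ elements of $[m] \setminus S$ lies in exactly $c$ of the intervals $I_y$. We conclude that
\[ cb - 2(m+c-1) \leq c(b-c). \]
This rearranges to $(c-1)^2 \leq 2m-1$.
\end{proof}

The next lemma shows that a large nullity forces many of the $u_j$ to have the same valuation.

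\begin{lemma}\label{ties}
Let $\alpha_1,\ldots,\alpha_m \in K$ be distinct, and let $\beta_1,\ldots,\beta_m \in K$ be distinct. Let $L \supset K$ be a field with a valuation $v$ that is trivial on $K$, and let $u \in (L^*)^m$. If $M_{a,b}(u)$ has nullity $c \geq 1$, then some $c+1$ of the numbers $v(u_1),\ldots,v(u_m)$ are equal.
\end{lemma}

\begin{proof}
We have $b \geq 1$, since $M_{m,0}(u)$ is a Vandermonde matrix. Order the rows so that $v(u_1) \leq \cdots \leq v(u_m)$. Let $b', b'+1,\ldots,b'+\tau-1$ be the indices $j$ with $v(u_j) = v(u_b)$. Delete all of these rows except row $b'$. There remain $b' \leq b$ rows with $v(u_j) \leq v(u_b)$, and some number $a' \leq a$ of rows with $v(u_j) > v(u_b)$.

Keep the first $a'$ of the columns $\alpha_j^i$ and the first $b'$ of the columns $u_j\beta_j^i$. By Laplace expansion, the resulting minor is a sum over the sets $S$ of $b'$ remaining rows. The term indexed by $S$ is $\pm\prod_{j \in S} u_j$ times two Vandermonde determinants, both in $K^*$. The term with $S = [b']$ has strictly smaller valuation than all the others, so the minor is nonzero. Hence the rank is at least $m - \tau + 1$, and $\tau \geq c+1$.
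\end{proof}

For the last lemma of this section, let $p > h$ be prime, let $K = \overline{\F}_p$, and let $a + b = h$. We identify $K^h$ with the set of pairs $(P,Q)$ of monic polynomials of degrees $a$ and $b$. For $\phi,\psi \in \F_p[z]$ define
\[ F_{\phi,\psi}(P,Q) = \sum_{P(x) = 0} \phi(x) + \sum_{Q(y) = 0} \psi(y), \]
where roots are counted with multiplicity. If $\phi,\psi$ have degree at most $D$, then by Newton's identities $F_{\phi,\psi}$ is a polynomial on $K^h$ of degree at most $D$.

\begin{lemma}\label{random}
Let $Z$ be an irreducible variety over $K$ with a nonconstant morphism $(P,Q) \colon Z \to K^h$. Choose $\phi,\psi \in \F_p[z]$ of degree at most $D$ independently and uniformly at random. Then $F_{\phi,\psi}(P,Q)$ is constant on $Z$ with probability at most $p^{-\lfloor D/h \rfloor}$.
\end{lemma}

\begin{proof}
By symmetry, assume that some coefficient of $P$ is nonconstant. Choose a valuation $v$ on an algebraic closure of $K(Z)$ that is trivial on $K$ and negative on this coefficient. Order the roots $x_1,\ldots,x_a$ of $P$ so that $x_1$ has least valuation. Then $v(x_1) < 0$.

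Let $\zeta_1,\ldots,\zeta_l$ be the distinct nonzero residues of the ratios $x_i/x_1$, and let $\mu_1,\ldots,\mu_l$ be their multiplicities. These multiplicities are nonzero modulo $p$, since $p > h$. The power sum $\pi_k = \sum_i x_i^k$ has valuation exactly $kv(x_1)$ whenever $\sum_i \mu_i\zeta_i^k \neq 0$. As $1 \leq l \leq h$, Vandermonde's formula shows that this happens for at least one of any $h$ consecutive values of $k$. So it happens for at least $\lfloor D/h \rfloor$ values of $k \in [D]$.

The corresponding $\pi_k$ have distinct negative valuations, so no nontrivial $K$-linear combination of them is constant. Fix $\psi$ and the other coefficients of $\phi$. Then at most one choice of the coefficients of these powers $z^k$ in $\phi$ makes $F_{\phi,\psi}(P,Q)$ constant.
\end{proof}

\section{Qualitative results}

In this section we construct our set and prove that the representations of each element are points of a zero-dimensional variety. Fix $h \geq 6$ and put
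\[ d = \lceil \sqrt{2h} \rceil + 2, \quad r = \lfloor h/d \rfloor, \quad m = dr, \quad s = d + h - m, \quad D = h(2h+1). \]
Note that $d \leq m \leq h$, $r \leq \sqrt{h}$ and $d \leq s < 2d$. From now on the $m$ indices $j$ are labelled by the pairs $(i,k)$ with $0 \leq i < r$ and $k \in \Z/d\Z$.

\begin{lemma}\label{exponents}
There are integers $\ell \leq h^{O(1)}$ and $0 \leq e(i,\nu) < \ell$, for $0 \leq i < r$ and $\nu \in \Z/d\Z$, such that the vectors
\[ e_{(i,k)} = \big( e(i,\nu-k) \big)_{\nu \in \Z/d\Z} \in \Z^d \]
have two properties. Any $d$ of them are linearly independent, and $e_{(0,k)}$ is the $k$-th standard basis vector.
\end{lemma}

\begin{proof}
By Linnik's theorem \cite{YL}, there is a prime $\ell \equiv 1 \pmod{m}$ with $\ell \leq m^{O(1)}$. Let $\gamma \in \F_\ell^*$ have order $m$, and put $\omega = \gamma^r$ and $f(z) = d^{-1}(1 + z + \cdots + z^{d-1})$. The polynomials $f(\omega^{-\nu}z)$ form the Lagrange basis for the $d$ nodes $\omega^\nu$. Define $e(i,\nu)$ to be the least nonnegative residue of $f(\gamma^i\omega^{-\nu})$. Modulo $\ell$, the vector $e_{(i,k)}$ lists the values of this basis at $\gamma^i\omega^k$. These $m$ points are distinct, so any $d$ of the vectors are independent modulo $\ell$, and hence over $\Q$. The second property follows from $f(\omega^\nu) = 0$ for $\nu \neq 0$ and $f(1) = 1$.
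\end{proof}

Let $p$ be a prime that is sufficiently large in terms of $h$, and let $K = \overline{\F}_p$. We choose $\theta_i,\eta_i \in \F_{p^d}$ for $0 \leq i < r$ so that the vectors $\alpha,\beta$ given by
\[ \alpha_{(i,k)} = \theta_i^{p^k}, \qquad \beta_{(i,k)} = \eta_i^{p^k} \]
satisfy $\Delta(\alpha,\beta) \neq 0$, with $\Delta$ as in Lemma~\ref{nullity}. To see that this is possible, expand $\theta_i$ and $\eta_i$ in a basis of $\F_{p^d}$ over $\F_p$. The matrix of conjugates of a basis is invertible, so $(\alpha,\beta)$ is an invertible linear function of the $2m$ coordinates. For large $p$, it follows that $\Delta(\alpha,\beta)$ is a nonzero polynomial of degree less than $p$ in these coordinates, and so it does not vanish on all of $\F_p^{2m}$. Since their conjugates are distinct, no $\theta_i$ or $\eta_i$ lies in $\F_p$.

Put $E_i = \sum_{\nu=0}^{d-1} e(i,\nu)p^\nu$, and define
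\[ H = \big\{ (\lambda^{E_0},\ldots,\lambda^{E_{r-1}}) \colon \lambda \in \F_{p^d}^* \big\}, \qquad \Gamma = \big( (\F_{p^d}^*)^r/H \big) \times \F_p^s \times \Z/(h+1)\Z. \]
Since $E_0 = 1$, the first factor is isomorphic to $(\F_{p^d}^*)^{r-1}$. Therefore $\Gamma$ is a product of $r+s$ cyclic groups, and
\begin{equation}\label{size} |\Gamma| \leq (h+1)p^{m-d+s} = (h+1)p^h. \end{equation}
We call the group operation of $\Gamma$ addition. Let $\phi = (\phi_1,\ldots,\phi_s)$ and $\psi = (\psi_1,\ldots,\psi_s)$ be tuples of polynomials over $\F_p$ of degree at most $D$, to be chosen later. Our set $A \subset \Gamma$ consists of the elements
\begin{equation}\label{setA} \Big( (\theta_i - x)_i\,H,\ \phi(x),\ 0 \Big) \quad (x \in \F_p), \qquad \Big( \big((\eta_i - y)^{-1}\big)_i\,H,\ \psi(y),\ 1 \Big) \quad (y \in \F_p). \end{equation}

We now turn representations into points of a variety. Fix an element $(nH,w,b) \in \Gamma$, with $n \in (\F_{p^d}^*)^r$, $w \in \F_p^s$ and $0 \leq b \leq h$. Any representation of it as a sum of $h$ elements of $A$ uses $a = h-b$ parameters $x_1,\ldots,x_a$ of the first kind and $b$ parameters $y_1,\ldots,y_b$ of the second. Put
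\[ P(z) = (z - x_1)\cdots(z-x_a), \qquad Q(z) = (z - y_1)\cdots(z-y_b). \]
The pair $(P,Q)$ determines the representation. The first coordinate of the sum gives $\lambda \in \F_{p^d}^*$ with $P(\theta_i) = n_i\lambda^{E_i}Q(\eta_i)$ for all $i$. Write $\lambda_\nu = \lambda^{p^\nu}$ and $n_{(i,k)} = n_i^{p^k}$, and note that $(\lambda^{E_i})^{p^k} = \prod_\nu \lambda_\nu^{e(i,\nu-k)}$. Raising our equations to the powers $p^k$ gives
\begin{equation}\label{main} P(\alpha_j) = n_j \, \boldsymbol{\lambda}^{e_j} \, Q(\beta_j) \quad \text{for all } m \text{ indices } j, \end{equation}
where $\boldsymbol{\lambda}^{e}$ denotes the monomial in $\boldsymbol{\lambda} = (\lambda_\nu)$ with exponent vector $e$. The second coordinate of the sum gives
\begin{equation}\label{cuts} F_{\phi_\mu,\psi_\mu}(P,Q) = w_\mu \quad \text{for } 1 \leq \mu \leq s. \end{equation}

Now treat the $\lambda_\nu$ as independent variables. Let $Y(b,n)$ be the set of all $(\boldsymbol{\lambda},P,Q) \in (K^*)^d \times K^h$ that satisfy \eqref{main} and have $Q(\beta_j) \neq 0$ for all $j$. Let $Y(b,n,w)$ be the subset on which \eqref{cuts} also holds. We have shown that distinct representations of $(nH,w,b)$ give distinct points of $Y(b,n,w)$. Also, on $Y(b,n)$ the pair $(P,Q)$ determines $\boldsymbol{\lambda}$, through the equations with $j = (0,k)$.

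The variety $Y(b,n)$ is cut out by $m$ equations in $d+h$ variables, so its expected dimension is $s$. The purpose of the subgroup $H$ is to make this hold for every $n$.

\begin{prop}\label{dimension}
For all $b$ and $n$ we have $\dim Y(b,n) \leq s$.
\end{prop}

\begin{proof}
Let $Y$ be an irreducible component of $Y(b,n)$, and let $Z \subset (K^*)^d$ be the closure of its projection to the $\boldsymbol{\lambda}$ coordinates. Choose $0 \leq a' \leq a$ and $0 \leq b' \leq b$ with $a' + b' = m$. Regard $u_j = n_j\boldsymbol{\lambda}^{e_j}$ as an element of the function field $K(Z)$, and let $c$ be the nullity of $M_{a',b'}(u)$ over this field.

For fixed $\boldsymbol{\lambda}$, the equations \eqref{main} form an inhomogeneous linear system in the $h$ free coefficients of $P$ and $Q$. Up to signs, its matrix contains the columns of $M_{a',b'}(u)$. So its rank is at least $m-c$ on a dense open subset of $Z$, and
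\[ \dim Y \leq \dim Z + h - m + c. \]
It remains to show that $\dim Z \leq d - c$, and for this we may assume $c \geq 1$.

Some $\dim Z$ of the coordinates $\lambda_\nu$ form a transcendence basis of $K(Z)$ over $K$. Choose a valuation $v$ on $K(Z)$, trivial on $K$, whose values at these coordinates are linearly independent over $\Q$. By Lemma~\ref{ties}, some $c+1$ of the numbers
\[ v(u_j) = \big\langle e_j, (v(\lambda_\nu))_\nu \big\rangle \]
are equal. Lemma~\ref{nullity} gives $c + 1 \leq \sqrt{2m} + 2 \leq d$, so the corresponding vectors $e_j$ are linearly independent by Lemma~\ref{exponents}. Their differences give $c$ independent integer relations among the $d$ numbers $v(\lambda_\nu)$. These numbers therefore span a space of dimension at most $d-c$ over $\Q$, and so $\dim Z \leq d-c$.
\end{proof}

We will use B\'ezout's inequality in the following form \cite[\S 12.3]{WF}. Over an algebraically closed field, the common zero set of polynomials of degrees at most $d_1,\ldots,d_k$, where each $d_i \geq 1$, has at most $d_1\cdots d_k$ irreducible components.

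\begin{prop}\label{finite}
If $p$ is sufficiently large in terms of $h$, then $\phi$ and $\psi$ can be chosen so that $|A| = 2p$ and every set $Y(b,n,w)$ is finite.
\end{prop}

\begin{proof}
Choose all $\phi_\mu,\psi_\mu$ independently and uniformly at random. For $x \neq x'$, the probability that $\phi(x) = \phi(x')$ is $p^{-s}$, and the same holds for $\psi$. So with probability at least $1 - p^{2-s}$ the $2p$ elements \eqref{setA} are distinct. Recall that $s \geq d \geq 3$.

Fix $0 \leq \mu < s$ and condition on the first $\mu$ pairs of polynomials. Consider all varieties obtained from some $Y(b,n)$ by imposing the first $\mu$ equations of \eqref{cuts}, for some $w_1,\ldots,w_\mu \in \F_p$. There are at most $(h+1)p^{m+s} \leq (h+1)p^{2h}$ of them. Each is open in the zero set of at most $m+s$ polynomials whose degrees are bounded in terms of $h$, and so has $O_h(1)$ irreducible components.

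On a component of positive dimension, $(P,Q)$ is nonconstant because it determines $\boldsymbol{\lambda}$. By Lemma~\ref{random}, $F_{\phi_{\mu+1},\psi_{\mu+1}}$ is constant on such a component with probability at most $p^{-2h-1}$. Thus with probability $1 - O_h(1/p)$ it is nonconstant on every one of these components. In that case, imposing the next equation lowers the dimension of each of them, whatever the value of $w_{\mu+1}$.

For large $p$ there is a choice for which all of these events occur. By Proposition~\ref{dimension} and induction, the varieties at step $\mu$ then have dimension at most $s - \mu$. The case $\mu = s$ is the claim.
\end{proof}

\section{Quantitative results}

Fix $\phi$ and $\psi$ as in Proposition~\ref{finite}. In the following two subsections we bound the number of representations and then move $A$ into the integers.

\subsection{Counting representations}

Applying B\'ezout's inequality directly would give a bound of the form $h^{O(h)}$, which is too weak. We need to use the fact that \eqref{main} is linear in all but $d$ of its variables.

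\begin{prop}\label{count}
If $p$ is sufficiently large in terms of $h$, then $A$ is a $B_h[g_0]$ subset of $\Gamma$, where
\[ g_0 = 3(md\ell)^dD^s = h^{O(\sqrt{h})}. \]
\end{prop}

\begin{proof}
We bound $|Y(b,n,w)|$. This set is finite, and is open in the zero set of \eqref{main} and \eqref{cuts} in $K^{d+h}$. So its points are isolated zeros of that system.

Put $T = md\ell$; we may assume $p > T$. Let $c_1,\ldots,c_h$ be the free coefficients of $P$ and $Q$. Choose $c_i^0 \in K$ different from the value of $c_i$ at every point of $Y(b,n,w)$, and substitute $c_i = c_i^0 + t_i^T$. Each point of $Y(b,n,w)$ has exactly $T^h$ preimages in the variables $(\boldsymbol{\lambda},t_1,\ldots,t_h)$. These are isolated zeros of the new system, since the substitution has finite fibres.

After the substitution, the $m$ equations \eqref{main} have degree at most $T + d\ell$, and the $s$ equations \eqref{cuts} have degree at most $TD$. Since $m + s - h = d$, B\'ezout's inequality gives
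\[ |Y(b,n,w)| \leq \frac{(T+d\ell)^m (TD)^s}{T^h} = \Big(1 + \frac{1}{m}\Big)^m T^dD^s \leq g_0. \]
Finally, $T$ and $D$ are $h^{O(1)}$, while $d$ and $s$ are $O(\sqrt{h})$.
\end{proof}

\subsection{Passing to the integers}

To reach all large $g$ we reduce modulo a smaller integer, much as in the quotient constructions of \cite{CGT,JTT}.

\begin{proof}[Proof of Theorem~\ref{MT}]
For $h \leq 5$ the theorem follows, with any $C \geq 2$, from the bound $\sigma_h(g) \geq 1$ of \cite{JTT}. Assume that $h \geq 6$.

Write $\Gamma = \prod_{i=1}^{r+s} \Z/q_i\Z$. Send the element with coordinates $0 \leq a_i < q_i$ to the integer
\[ 1 + \sum_{i=1}^{r+s} a_i \prod_{i' < i} (hq_{i'}). \]
This map is injective. No carries occur when $h$ of these mixed radix expansions are added, so multisets of size $h$ with the same sum in $\Z$ have the same sum in $\Gamma$. By \eqref{size} and Propositions~\ref{finite} and~\ref{count}, for every large prime $p$ we obtain a $B_h[g_0]$ set
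\[ A' \subset [\Lambda p^h], \qquad |A'| = 2p, \qquad \text{where } \Lambda = (h+1)h^{r+s} = h^{O(\sqrt{h})}. \]

Now let $g \geq hg_0$, put $k = \lfloor g/(hg_0) \rfloor \geq g/(2hg_0)$, and let $N$ be large. Take $p$ to be the largest prime with $\Lambda p^h \leq kN/2$. By the prime number theorem, $p^h \sim kN/(2\Lambda)$ as $N \to \infty$.

If an integer $M > N/2$ divides a positive difference of two elements of $A'$, then the quotient is less than $k$. So at most $k|A'|^2 = O_{h,g}(N^{2/h})$ integers $M > N/2$ divide such a difference. We can therefore choose $N/2 < M \leq N$ so that the elements of $A'$ are distinct modulo $M$. Let $A'' \subset [M]$ be the set of their residues.

All sums of $h$ elements of $A'$ lie between 1 and $hkN/2$, and each residue class modulo $M$ contains at most $hk$ integers in this range. Hence $A''$ is a $B_h[hkg_0]$ set, and so a $B_h[g]$ subset of $[N]$. It follows that
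\[ \liminf_{N \to \infty} \frac{R_h[g](N)^h}{gN} \geq \frac{2^hk}{2\Lambda g} \geq \frac{2^h}{4hg_0\Lambda}. \]
Since $hg_0 \leq 4hg_0\Lambda \leq h^{C\sqrt{h}}$ for an absolute constant $C$, this proves the first statement. The second follows from $2h^{-C/\sqrt{h}} \geq 2 - 2Ch^{-1/2}\log h$.
\end{proof}

\section{Number theoretic corollaries}

Both corollaries follow quickly from Theorem~\ref{MT}.

\begin{proof}[Proof of Corollary~\ref{subexp}]
Take $g = \lceil h^{C\sqrt{h}} \rceil$. For large $h$ we have $g \leq (1+\epsilon)^h$ and $\sigma_h(g) > 2 - \epsilon$. The result follows since $g^{1/h} \geq 1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cyclic}]
Sums of $h$ elements of $[\lfloor N/h \rfloor]$ lie in $[N]$, so they are congruent modulo $N$ only if they are equal. Thus a $B_h[g]$ subset of $[\lfloor N/h \rfloor]$ remains a $B_h[g]$ set in $\Z/N\Z$. Applying Theorem~\ref{MT} to this shorter interval loses only the factor $h^{-1/h} = 1 - O(h^{-1}\log h)$.
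\end{proof}

\section{Appendix: A limit for curves in a torus}

The set \eqref{naive} is a union of two curves in a torus of dimension $h$. One might hope that $k$ well chosen curves would replace the constant 2 by $k$. The next proposition shows that the number of representations grows too quickly for this. It is not used in the proof of Theorem~\ref{MT}.

\begin{prop}\label{limit}
Let $X \subset (\C^*)^h$ be a union of $k$ distinct irreducible curves, none contained in a coset of a proper subtorus. Then a general point of $(\C^*)^h$ is the product of at least $(k/2)^h$ multisets of $h$ points of $X$.
\end{prop}

\begin{proof}
Consider the smooth projective model of each component. At each point where some coordinate has a zero or a pole, record the vector of orders of the $h$ coordinates. This gives nonzero vectors $v_1,\ldots,v_n \in \Z^h$. Those coming from one component sum to zero. They also span $\R^h$, as otherwise a nontrivial monomial would be constant on that component.

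Let $\delta$ be the number of multisets in question. We apply the degree formula of Sturmfels \& Tevelev \cite{ST} to the multiplication map on each product of $h$ components, and divide the total by $h!$. It gives, for all $w \in \R^h$ outside a finite union of hyperplanes,
\begin{equation}\label{degree} \delta = \sum_{B} |\det(v_i)_{i \in B}|, \end{equation}
where $B$ runs over the $h$-element subsets of $[n]$ for which $w$ lies in the cone spanned by $(v_i)_{i \in B}$.

Formula \eqref{degree} is unchanged if we apply an element of $SL_h(\R)$ to all of the $v_i$. As in Petty's minimal surface position \cite{CP}, we choose one that minimizes $S = \sum_i |v_i|$. The minimum is attained because the $v_i$ span $\R^h$. Write $v_i = \rho_iu_i$ with $\rho_i > 0$ and $|u_i| = 1$. Differentiating in traceless directions gives
\[ \sum_i \rho_i u_iu_i^{\mathsf{T}} = \frac{S}{h} I. \]
Each component contributes $h$ vectors whose determinant is a nonzero integer. By the inequalities of Hadamard and of the arithmetic and geometric means, their lengths sum to at least $h$. Hence $S \geq kh$.

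Put $f_i = (h\rho_i/S)^{1/2}u_i$. By the Cauchy--Binet formula, the numbers $\det (f_i)_{i \in B}^{\,2}$ define a probability distribution on the $h$-element sets $B$, and
\[ \mathbb{E} \prod_{i \in B} (1 + z_i) = \det\Big( I + \sum_i z_i f_if_i^{\mathsf{T}} \Big). \]
Comparing coefficients of $z_iz_j$ shows that for $i \neq j$,
\[ \mathbb{P}(i,j \in B) = (h/S)^2\rho_i\rho_j\big(1 - \langle u_i,u_j \rangle^2\big). \]
Since $\sum_i \rho_iu_i = 0$, we deduce that
\begin{equation}\label{negative} \mathbb{E} \sum_{\substack{i,j \in B \\ i \neq j}} \langle u_i,u_j \rangle = \Big(\frac{h}{S}\Big)^2 \bigg( \Big| \sum_i \rho_iu_i \Big|^2 - \Big| \sum_i \rho_i\, u_i \otimes u_i \otimes u_i \Big|^2 \bigg) \leq 0. \end{equation}

Now integrate \eqref{degree} against the standard Gaussian measure on $\R^h$, substituting $w = \sum_{i \in B} t_iu_i$ on each cone. The result is
\[ \delta = \Big(\frac{S}{2h}\Big)^h \; \mathbb{E} \exp\bigg( -\frac{1}{2} \sum_{\substack{i,j \in B \\ i \neq j}} t_it_j\langle u_i,u_j \rangle \bigg), \]
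where the $t_i$ are absolute values of standard normal variables, independent of each other and of $B$. By Jensen's inequality and \eqref{negative}, the expectation is at least 1. Thus $\delta \geq (k/2)^h$.
\end{proof}

The bound is sharp up to a factor of $h+1$, as shown by the curves $(\alpha_j - x)_{j=1}^h$ and $((\beta_j - y)^{-1})_{j=1}^h$ with general $\alpha,\beta$.

Suppose that $X$ is defined over a number field. Choose a general algebraic point, and reduce modulo large primes $p$ that split completely in a field of definition of the components, the point, and its $\delta$ representations. By Weil's bound $X(\F_p)$ has $(k+o(1))p$ elements, and it is not a $B_h[g]$ set for any $g < (k/2)^h$. So for these primes it can be a $B_h[g]$ subset of $(\F_p^*)^h$ only if
\[ |X(\F_p)| \leq (2+o(1))(gp^h)^{1/h}. \]
This is a statement about one type of construction and is not an upper bound on $\sigma_h(g)$. Whether $\sup_g \sigma_h(g)$ is unbounded as $h \to \infty$ remains open.

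\end{document}
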